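\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\disp}{disp}

\title[The dispersion of random points]{Sharp asymptotics for the dispersion of random points in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dispersion of a point set in $[0,1]^d$ is the largest volume of an
axis-parallel box that avoids it. Let $\Delta_{n,d}$ be the dispersion of $n$
independent uniform points. The known upper and lower bounds for this quantity
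differ by a doubly logarithmic factor. We prove that
\[
  \E\Delta_{n,d}=(1+o(1))\,\frac{\log n+2d\log\log(n/d)}{n}
\]
as $n/d\to\infty$, uniformly in $d$. Hence the double logarithm in the upper
bound of Litvak and Livshyts is necessary for random points. If also
$d\to\infty$, we locate $n\Delta_{n,d}$ up to an additive error $o(d)$. For
fixed $d$, we show that
$n\Delta_{n,d}-\log n-3(d-1)\log\log n+\log((d-1)!)$ converges to the Gumbel
law. The proofs replace finite covers by an affinely invariant product measure
on the space of boxes, adapting a measure argument of Suzuki for bracketing
numbers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection{Dispersion, random points, and empty boxes}

A box is a product $B=\prod_{j=1}^d(a_j,b_j)$ of nonempty bounded open
intervals, and $|B|$ denotes its volume. Put $Q=(0,1)^d$. Given a finite set
$P$, call $B$ \emph{empty} if $B\cap P=\emptyset$. The dispersion of $P$ is
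\[
  \disp(P)=\max\{|B|:B\subseteq Q\text{ is empty}\}.
\]
Thus $\disp(P)<\varepsilon$ says that $P$ meets every box in $Q$ of volume
$\varepsilon$. The quantity goes back to Rote and Tichy \cite{RT}. It appears
in quasi-Monte Carlo methods, in computational geometry, and in the recovery of
rank-one tensors; see \cite{BC}.

Random sampling is the standard source of point sets with small dispersion in
high dimension. Let $X_1,X_2,\ldots$ be independent and uniform on $Q$, and
define
\[
  \Delta_{n,d}=\disp(\{X_1,\ldots,X_n\}),
  \qquad
  n^{\rm ran}(d,\varepsilon)=\min\{n:\E\Delta_{n,d}\le\varepsilon\}.
\]
The problem is to find the joint dependence of $\Delta_{n,d}$ on $n$ and $d$.
Hinrichs, Krieg, Kunsch, and Rudolf \cite{HKKR} proved that, for $n>d$,
\begin{equation}
  c\,\frac{\log n+d}{n}\le\E\Delta_{n,d}\le C\,\frac dn\log\frac{en}{d}
  \label{eq:hkkr}
\end{equation}
with absolute constants $c,C>0$. Litvak and Livshyts \cite{LL} then showed that
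\begin{equation}
  \frac C\varepsilon\left(\log\frac1\varepsilon
  +d\log\log\frac8\varepsilon\right)
  \label{eq:ll}
\end{equation}
random points have dispersion at most $\varepsilon$ with high probability. As
they point out, this matches the lower bound in \eqref{eq:hkkr} up to the double
logarithm. To our knowledge, it has remained open whether that factor is
needed.

\subsection{Main results}

Logarithms are natural. Unless the dimension is declared fixed, $o(1)$ and
$\sim$ refer to the limit $n/d\to\infty$ and are uniform in $d$, and all implied
constants are absolute.

Our first theorem gives the order of the expected dispersion for all parameters,
together with its leading constant.

\begin{theorem}
\label{thm:main}
For all $n\ge d\ge1$,
\[
  \E\Delta_{n,d}\asymp\frac{\log n+d\log\log(3n/d)}{n}.
\]
Moreover, as $n/d\to\infty$,
\begin{equation}
  \E\left|\frac{n\Delta_{n,d}}{\log n+2d\log\log(n/d)}-1\right|\longrightarrow0.
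  \label{eq:main}
\end{equation}
\end{theorem}

For $n\le d$, monotonicity in $n$ gives $\E\Delta_{n,d}\asymp1$. Inverting
\eqref{eq:main} shows that \eqref{eq:ll} has the correct order and that the
threshold is sharp.

\begin{corollary}
\label{cor:inverse}
As $\varepsilon\downarrow0$, uniformly in $d$,
\[
  n^{\rm ran}(d,\varepsilon)\sim
  n_0:=\frac1\varepsilon\left(\log\frac1\varepsilon
  +2d\log\log\frac1\varepsilon\right).
\]
For fixed $0<\beta<1$, the probability that $\Delta_{n,d}\le\varepsilon$ tends
to one if $n\ge(1+\beta)n_0$ and to zero if $n\le(1-\beta)n_0$.
\end{corollary}

Both statements come from a finer estimate. For $t>0$ and $0<v<n$, set
\begin{equation}
  S(t)=\frac{t^{2d-1}}{((d-1)!)^2}\int_0^1e^{tu}u^{d-1}(1-u)^{d-1}\dd u,
  \qquad
  \Lambda_n(v)=e^{-v}v^{2d-1}S\Bigl(\log\frac nv\Bigr).
  \label{eq:S}
\end{equation}
When $n/d$ is large, the equation $\Lambda_n(v)=1$ has a unique root
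$v_*=v_*(n,d)$ in $[2d,n)$, and $v_*/d\to\infty$; see
Lemma~\ref{lem:centering}.

\begin{theorem}
\label{thm:precise}
There is an absolute constant $C$ such that, whenever $n\ge Cd$,
\[
  \E\,|n\Delta_{n,d}-v_*|\le C\left(\sqrt d+d\sqrt{d/v_*}\right).
\]
In particular, if $\ell=\log(n/d)\to\infty$ and $\ell=o(d)$, then
\begin{equation}
  \E\Delta_{n,d}=\frac{2d}n\bigl(\log\ell+\log\log\ell+1+o(1)\bigr).
  \label{eq:high-dimensional}
\end{equation}
\end{theorem}

For fixed $d$ the error is bounded, and we identify the limiting distribution.

\begin{theorem}
\label{thm:gumbel}
For every fixed $d\in\mathbb N$ and $x\in\mathbb R$,
\[
  \lim_{n\to\infty}\Prob\Bigl(
  n\Delta_{n,d}\le\log n+3(d-1)\log\log n-\log((d-1)!)+x\Bigr)
  =\exp(-e^{-x}).
\]
\end{theorem}

We do not obtain a limit law for growing $d$, or the leading constant when $n/d$
stays bounded. Our lower bounds concern random points only and do not bound the
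minimum dispersion over all point sets.

\subsection{Proof ideas}

The starting point is Suzuki's work on bracketing numbers \cite{Suzuki}. He
places a product measure on the anchored boxes and shows that the boxes nested
in a given one, with nearly the same volume, have mass controlled by the volume
of a simplex. He also uses logarithmic coordinates, in which the level sets of
the volume become hyperplanes, and works in thin shells between them.

We apply these two ideas to general boxes, with the measure
\begin{equation}
  \mathrm d\mu(B)=\prod_{j=1}^d\frac{\mathrm da_j\dd b_j}{(b_j-a_j)^2}.
  \label{eq:mu}
\end{equation}
The function $S$ is the density of the logarithmic volume under $\mu$. A single
large empty box contains a simplex of slightly smaller empty boxes. Markov's
inequality for the $\mu$-mass of the empty boxes in a shell therefore gives the
upper bound, without the exponential losses that arise in counting a finite
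cover.

For the lower bound we plant an empty box in a shell and estimate the mass of
the other empty boxes. Those that almost coincide with the planted box are
blocked by the nearest point behind each face, and they fill essentially the
same simplex. Those at intermediate distance are negligible, and distant ones
are nearly independent of it. This gives a large empty box with a probability
that is not too small. We then amplify this probability by concentration or by
independent trials.

Section~\ref{sec:previous} describes earlier results. The measure is studied in
Section~\ref{sec:measure}. Sections~\ref{sec:upper} and~\ref{sec:lower} contain
the upper and lower bounds, and Section~\ref{sec:gumbel} proves the limit law.

\section{Previous bounds}
\label{sec:previous}

\subsection{Growing dimension}

Boxes have Vapnik--\v Cervonenkis dimension $2d$, so
$O(d\varepsilon^{-1}\log\varepsilon^{-1})$ random points suffice for dispersion
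at most $\varepsilon$ \cite{BEHW}. Rudolf \cite{Rudolf} obtained this order from
$\delta$-covers. Litvak \cite{Litvak} used covers with relative accuracy, and
their refinement in \cite{LL} gives \eqref{eq:ll}. Arman and Litvak \cite{AL}
removed the term $\varepsilon^{-1}\log\varepsilon^{-1}$ by supplementing the
random points with nonrandom ones. By Corollary~\ref{cor:inverse}, neither term
of \eqref{eq:ll} can be removed for a purely random sample.

The lower bound in \eqref{eq:hkkr} combines a coupon-collector argument with the
observation that a point can be cut off from a box at relative cost about $1/d$.
Such cuts are also used by Bukh and Chao \cite{BC} for arbitrary point sets. For
recent work on the minimum over all point sets, see \cite{TVV,Phase}. Lower
bounds for random coverings of a high-dimensional torus by translates of one
fixed body appear in \cite{BGLPS}.

\subsection{Fixed dimension}

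For $d=1$, Theorem~\ref{thm:gumbel} is the classical law of the largest spacing.
Deheuvels \cite{Deheuvels} studied the largest empty cube. Janson \cite{Janson}
proved a Gumbel law for the largest empty homothet of a fixed convex body, with
second-order term $(d-1)\log\log n$. First-order results for more general
classes of shapes are given in \cite{DEMR}. Allowing all aspect ratios triples
Janson's second-order term.

Dumitrescu and Jiang \cite{DJ} showed that the expected number of maximal empty
boxes is asymptotic to $\frac{(2d-2)!}{(d-1)!}n(\log n)^{d-1}$. We use the
intensity of these boxes in the far tail of their volume distribution. That this
intensity should determine the limit law is an instance of Aldous's clumping
heuristic \cite{Aldous}.

\section{An invariant measure on boxes}
\label{sec:measure}

\subsection{Masses of logarithmic shells}

Write $k=2d-1$. Let $U$ have the beta distribution with parameters $(d,d)$, which
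is the law of the median of $k$ independent uniform variables on $[0,1]$. By
\eqref{eq:S},
\begin{equation}
  S(t)=\frac{t^k}{k!}\,\E e^{tU},
  \qquad
  \frac kt\le\frac{S'(t)}{S(t)}\le\frac kt+1.
  \label{eq:S-bounds}
\end{equation}

\begin{lemma}
\label{lem:mass}
For every box $A$, the image of $\mu$ on $\{B:B\subseteq A\}$ under
$B\mapsto\log(|A|/|B|)$ is $S(t)\dd t$. In particular, for $h>0$,
\begin{equation}
  \mu\bigl(\{B\subseteq A:|B|\ge e^{-h}|A|\}\bigr)\ge\frac{h^{2d}}{(2d)!}.
  \label{eq:simplex}
\end{equation}
\end{lemma}

\begin{proof}
The measure $\mu$ is invariant under translations and positive rescalings of the
coordinates, so we may take $A=Q$. In the variables $a_j$ and
$s_j=-\log(b_j-a_j)$, the $j$th factor of $\mu$ is $e^{s_j}\dd a_j\dd s_j$, with
$0\le a_j\le1-e^{-s_j}$. Integrating out $a_j$ leaves $(e^{s_j}-1)\dd s_j$.
Hence $\sum_js_j$ has as its density the $d$-fold convolution of $e^s-1$ on
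$[0,\infty)$.

The function $e^s-1$ is the convolution of $1$ and $e^s$. Its $d$-fold
convolution is therefore the convolution of $s^{d-1}/(d-1)!$ and
$s^{d-1}e^s/(d-1)!$, which is $S$. Integrating $S(t)\ge t^k/k!$ gives
\eqref{eq:simplex}.
\end{proof}

\begin{remark}
The measure used in \cite{Suzuki}, which originates in \cite{GWW}, is a constant
multiple of $(\prod_jz_j)^d\prod_j\mathrm dz_j/z_j$ on the boxes
$\prod_j[0,z_j)$. It is the scale-invariant measure multiplied by the volume
raised to the number of parameters. Its analogue for general boxes is
$|B|^{2d}\dd\mu(B)$, which reappears in \eqref{eq:nu}. Suzuki bounds the mass of
a nested family from above to show that covers must be large. We bound it from
below and dispense with covers.
\end{remark}

Let $\mathsf P_t$ be the conditional law of $B\subseteq Q$ under $\mu$, given
$|B|=e^{-t}$. Under $\mathsf P_t$, the vector $(s_j)$ has density
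$\prod_j(e^{s_j}-1)/S(t)$ on the simplex $\sum_js_j=t$. Given this vector, the
$a_j$ are independent and uniform on their ranges. For each of the $2d$ faces
$f$ of $B$, let $r_f$ be the distance from $f$ to the corresponding face of $Q$,
divided by the length of the side of $B$ normal to $f$.

\begin{lemma}
\label{lem:room}
Under $\mathsf P_t$, each side of $B$ has expected length at most $k/t$.
Moreover, $\mathsf P_t(r_f\le y)\le ky/t$ for every face $f$ and every $y>0$.
\end{lemma}

\begin{proof}
The function $g(s)=e^s-1$ satisfies $g(0)=0$ and $g'-g=1$. Replacing one factor
$g$ in the convolution defining $S$ by $1$ thus gives $S'-S$. Consequently, the
expectation of $1/(e^{s_j}-1)$ equals $S'(t)/S(t)-1$, which is at most $k/t$.
Both claims follow, because $e^{-s_j}\le1/(e^{s_j}-1)$ and, given $s_j$, the
variable $r_f$ is uniform on $[0,e^{s_j}-1]$ for each face normal to the $j$th
axis.
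\end{proof}

For real $n$ and $v$ with $v\ge2d$ and $n\ge ev$, define the shell
\[
  \mathcal S(n,v)=\{B\subseteq Q:ve^{-1/v}\le n|B|\le v\}.
\]
Its boxes satisfy $v-1\le n|B|\le v$. With $\lambda=\log(n/v)\ge1$, its mass is
$\int_\lambda^{\lambda+1/v}S(t)\dd t$. By \eqref{eq:S-bounds},
\begin{equation}
  \Lambda_n(v)\le v^{2d}e^{-v}\mu(\mathcal S(n,v))\le e\Lambda_n(v).
  \label{eq:shell}
\end{equation}

\subsection{Overlapping boxes}

Fix a box $B$. Any box $B'$ can be described by the outward displacements of its
faces:
\[
  B'=\prod_{j=1}^d\bigl(a_j-u_j^-(b_j-a_j),\ b_j+u_j^+(b_j-a_j)\bigr).
\]
We index the coordinates of $\boldsymbol u\in\mathbb R^{2d}$ by the faces $f$ of
$B$, and put $q=|B'|/|B|$ and $R=|B\cap B'|/|B|$.

\begin{lemma}
\label{lem:overlap}
We have $\mathrm d\mu(B')=q^{-2}\dd\boldsymbol u$ and $\sum_fu_f\ge\log q$. If
$R>0$, then
\[
  \|\boldsymbol u\|_1\le qR^{-2}-1.
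\]
\end{lemma}

\begin{proof}
The first two assertions follow from $q=\prod_j(1+u_j^-+u_j^+)$ and
$\log(1+y)\le y$. For the third, assume $B=Q$. In coordinate $j$, let $q_j$ be
the length of the side of $B'$. Let $\alpha_j\le1$ and $\beta_j=1+q_j-\alpha_j$
be the lengths of its intersection and union with $(0,1)$. From
$(1-\alpha_j)(q_j-\alpha_j)\ge0$ we get $\alpha_j\beta_j\le q_j$, and hence
\[
  |u_j^-|+|u_j^+|=\beta_j-\alpha_j\le\frac{\beta_j}{\alpha_j}-1
  \le\frac{q_j}{\alpha_j^2}-1.
\]
Now use $\sum_j(y_j-1)\le\prod_jy_j-1$, which holds when all $y_j\ge1$.
\end{proof}

\subsection{The centering}

Here $n$ may be any positive real number. By \eqref{eq:S-bounds},
\begin{equation}
  1-\frac{2d}v<-\frac{\mathrm d}{\mathrm dv}\log\Lambda_n(v)\le1+\frac1v,
  \label{eq:slope}
\end{equation}
where the first inequality holds for $0<v<n$ and the second for $0<v\le n/e$.

\begin{lemma}
\label{lem:centering}
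Put $\ell=\log(n/d)$. If $\ell$ is sufficiently large, then $\Lambda_n(v)=1$ has
a unique root $v_*$ in $[2d,n)$, and
\[
  v_*\sim\ell+2d\log\ell\qquad(\ell\to\infty).
\]
In particular, $v_*/d\to\infty$, and $v_*\le2d\ell$ for large $\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq:slope}, $\Lambda_n$ is strictly decreasing on $[2d,n)$. Put
$T=\ell+2d\log\ell$, fix $0<\beta<1/2$, and let $v=(1\pm\beta)T$. For large
$\ell$ we have $2d\le v\le2d\ell$, so $\lambda=\log(n/v)$ satisfies
$\lambda\le\ell$ and $\lambda\sim\ell$.

The bounds $\E e^{\lambda U}\le e^\lambda$ and $k!\ge(k/e)^k$ give
\[
  \log\Lambda_n(v)\le-v+\ell+2d\log(ev\ell/d)=-v+T+o(T).
\]
For $\gamma=\beta/2$, the description of $U$ as a median gives
$\Prob(U\ge1-\gamma)\ge\gamma^k$. Since $k!\le v^k$,
\[
  \log\Lambda_n(v)\ge-v+k\log(\gamma\lambda)+(1-\gamma)\lambda
  \ge-v+(1-\gamma-o(1))T.
\]
Thus $\Lambda_n((1-\beta)T)>1>\Lambda_n((1+\beta)T)$ for large $\ell$.
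\end{proof}

\section{Upper bounds}
\label{sec:upper}

From now on, write $D=n\Delta_{n,d}$.

\begin{proposition}
\label{prop:upper}
For $2d\le w<n$,
\begin{equation}
  \Prob\bigl(D\ge we^{2d/w}\bigr)\le\frac{(2d)!}{(2d)^{2d-1}}\Lambda_n(w).
  \label{eq:upper-finite}
\end{equation}
If $n/d$ is sufficiently large, then for every $y\ge0$,
\begin{equation}
  \Prob\left(D\ge v_*+\frac{8d^2}{v_*}+y\right)\le e^2(2d)^{3/2}e^{-y/2}.
  \label{eq:upper-tail}
\end{equation}
\end{proposition}

\begin{proof}
Put $h=2d/w$. We may assume $we^h\le n$. Let $Z$ be the $\mu$-mass of the empty
boxes $B\subseteq Q$ with $w\le n|B|\le we^h$. Each such box is empty with
probability at most $e^{-w}$, and $S$ is increasing. Lemma~\ref{lem:mass}
therefore gives
\[
  \E Z\le e^{-w}hS(\log(n/w)).
\]
If $D\ge we^h$, there is an empty box $A$ with $n|A|=we^h$, and
\eqref{eq:simplex} shows that $Z\ge h^{2d}/(2d)!$. Markov's inequality proves
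\eqref{eq:upper-finite}.

Now take $w=v_*-2d+y$, which is at least $v_*/2\ge4d$. If $w\ge n$, the event in
\eqref{eq:upper-tail} is impossible. Otherwise \eqref{eq:slope} gives
$\Lambda_n(v_*-2d)\le e^{2d+1}$ and then $\Lambda_n(w)\le e^{2d+1-y/2}$. Finally,
\[
  we^{2d/w}\le w+2d+\frac{4d^2}w\le v_*+\frac{8d^2}{v_*}+y,
  \qquad
  \frac{(2d)!}{(2d)^{2d-1}}\le e(2d)^{3/2}e^{-2d}.
\]
Substitution into \eqref{eq:upper-finite} gives \eqref{eq:upper-tail}.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\subsection{A planted empty box}

Let $\Pi_n$ be a Poisson process of intensity $n$ on $Q$, where $n>0$ is real,
and put
\[
  \eta(v)=\sqrt d+d\sqrt{d/v}.
\]
The next proof uses size-biasing, as in \cite{LPP}.

\begin{proposition}
\label{prop:planted}
Suppose that $v\ge400d$, $n\ge ev$, and $\Lambda_n(v)\ge e^{2d+32\eta(v)}$. Then
\[
  \Prob\bigl(n\disp(\Pi_n)\ge v+2d-6\eta(v)\bigr)
  \ge\frac1{30}\exp\left(-\frac{d^5}{v^4}\right).
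\]
\end{proposition}

\begin{proof}
Write $\eta=\eta(v)$, $\mathcal S=\mathcal S(n,v)$, and $s=d^5/v^4$, and let $G$
be the event in the statement. Let $Z$ be the $\mu$-mass of the empty boxes in
$\mathcal S$. By \eqref{eq:shell},
\begin{equation}
  m:=\E Z=\int_{\mathcal S}e^{-n|B|}\dd\mu(B)\ge v^{-2d}e^{2d+32\eta}.
  \label{eq:m}
\end{equation}
Define a second law $\Prob^*$ as follows. Choose $B\in\mathcal S$ with
$\mu$-density $e^{-n|B|}/m$, and then take a Poisson process of intensity $n$ on
$Q\setminus B$. By Fubini's theorem, the point set has density $Z/m$ with respect
to the law of $\Pi_n$. Therefore
\begin{equation}
  \Prob(G)\ge\frac{e^{-s}}{12}\,\Prob^*\bigl(G\cap\{Z\le12e^sm\}\bigr).
  \label{eq:size-bias}
\end{equation}
It remains to show that the last probability is at least $0.4$.

Condition on $B$ and put $w=n|B|$. For $B'\in\mathcal S$, use the notation of
Lemma~\ref{lem:overlap}. Then $|\log q|\le1/v$, so
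$\mathrm d\mu(B')\le e\dd\boldsymbol u$. Also,
\begin{equation}
  \Prob^*(B'\text{ is empty}\mid B)=e^{-n|B'|+wR}\le e^{1-v(1-R)}.
  \label{eq:planted-empty}
\end{equation}
Set $\rho=(d/v)^5$ and $\delta=16d/v\le1/25$. Split $Z=Z_1+Z_2+Z_3$ according to
whether $R\le\rho$, $\rho<R\le1-\delta$, or $R>1-\delta$.

\medskip
\noindent\textbf{Small overlap.}
Since $w\rho\le s$, the equality in \eqref{eq:planted-empty} gives
$\E^*Z_1\le e^sm$. Hence $Z_1\le10e^sm$ with probability at least $0.9$.

\medskip
\noindent\textbf{Intermediate overlap.}
First let $1/2\le R\le1-\delta$. Lemma~\ref{lem:overlap} gives
\[
  \|\boldsymbol u\|_1\le(R^{-2}-1)+(e^{1/v}-1)R^{-2}
  \le6(1-R)+\frac8v\le8(1-R).
\]
Thus $v(1-R)\ge8d+v\|\boldsymbol u\|_1/16$. These boxes contribute to
$\E^*Z_2$ at most
\[
  e^{2-8d}\int_{\mathbb R^{2d}}e^{-v\|\boldsymbol u\|_1/16}\dd\boldsymbol u
  =e^{2-8d}\left(\frac{32}v\right)^{2d}\le e^2v^{-2d}.
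\]

Next let $\rho<R<1/2$ and put $x=v/d$. Then $\|\boldsymbol u\|_1\le2x^{10}$. The
$\ell_1$-ball of radius $r$ in $\mathbb R^{2d}$ has volume
$(2r)^{2d}/(2d)!\le(er/d)^{2d}$. The contribution of this range is therefore at
most
\[
  e^{2-v/2}\left(\frac{2ex^{10}}d\right)^{2d}
  =e^2v^{-2d}\left((2ex^{11})^2e^{-x/2}\right)^d\le e^2v^{-2d},
\]
because $x\ge400$. Hence $\E^*Z_2\le15v^{-2d}$. By \eqref{eq:m}, we have
$Z_2\le m$ with probability at least $0.9$.

\medskip
\noindent\textbf{Large overlap.}
Extend the Poisson process to $\mathbb R^d\setminus B$. This does not affect
which subboxes of $Q$ are empty. For each face $f$ of $B$, let $H_f$ be the
half-infinite prism with base $f$ pointing away from $B$. Measure height in $H_f$
in units of the side of $B$ normal to $f$, and let $g_f$ be $w$ times the height
of the lowest point in $H_f$. The prisms are disjoint, so the $g_f$ are
independent standard exponential variables.

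Put $\theta=1-\sqrt\delta$ and $\tau_f=wu_f$. We claim that, when $R>1-\delta$,
\begin{equation}
  \E^*\bigl[e^{-\theta g_f}\mathbf1\{B'\cap H_f\text{ is empty}\}\mid B\bigr]
  \le\varphi(\tau_f),
  \label{eq:face}
\end{equation}
where
\[
  \varphi(\tau)=
  \begin{cases}
    \dfrac1{1+\theta},&\tau\le0,\\[8pt]
    \dfrac{e^{-(1+\theta)\tau}}{1+\theta}
    +\dfrac\delta\theta e^{-(1-\delta)\tau},&\tau>0.
  \end{cases}
\]
For $\tau_f\le0$, simply discard the indicator. For $\tau_f>0$, the event
$g_f>\tau_f$ accounts for the first term. Moreover, $B'\cap H_f$ contains a prism
$W$ of height $u_f$ whose base is a fraction $1-\delta$ of $f$. If $W$ is empty
and $g_f\le\tau_f$, then the lowest point lies above the remaining fraction
$\delta$ of $f$. The sum of $e^{-\theta w\cdot\text{height}}$ over the points in
that region has mean $\delta/\theta$. It is independent of the event that $W$ is
empty, which has probability $e^{-(1-\delta)\tau_f}$. This proves
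\eqref{eq:face}.

Since $1-\delta-\theta=\theta\sqrt\delta$, we have
\[
  \int_{\mathbb R}e^{\theta\tau}\varphi(\tau)\dd\tau
  =\frac1\theta+\frac{\delta}{\theta(1-\delta-\theta)}=\theta^{-2}.
\]
Lemma~\ref{lem:overlap} gives $\sum_f\tau_f\ge-1$, so
$1\le e\prod_fe^{\theta\tau_f}$. Multiply \eqref{eq:face} over the faces, insert
this factor, and integrate over $\boldsymbol u\in\mathbb R^{2d}$. We obtain
\[
  \E^*\Bigl[Z_3e^{-\theta\sum_fg_f}\Bigm|B\Bigr]
  \le e^2w^{-2d}\theta^{-4d}
  \le e^3v^{-2d}e^{32d\sqrt{d/v}}.
\]
By Chebyshev's inequality, $\sum_fg_f\le2d+\sqrt{20d}$ with probability at least
$0.9$. Together with Markov's inequality and \eqref{eq:m}, this shows that
\[
  Z_3\le10e^3v^{-2d}\exp\left(2d+\sqrt{20d}+32d\sqrt{d/v}\right)\le m
\]
with probability at least $0.8$. Combining the three ranges gives
$\Prob^*(Z\le12e^sm)\ge0.6$.

\medskip
\noindent\textbf{Enlarging the planted box.}
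Move the faces of $B$ outward one after another, stopping each when it meets a
point or the boundary of $Q$. Every step explores a new region. Given the earlier
steps, the increase in $n$ times the volume at face $f$ is a standard exponential
variable truncated at a level at least $wr_f$. The total increase thus
stochastically dominates
\[
  \sum_f\min\{E_f,wr_f\}=\sum_fE_f-\sum_f(E_f-wr_f)_+,
\]
where the $E_f$ are independent standard exponential variables, independent of
$B$.

Given its volume, $B$ has law $\mathsf P_t$ for some $t\ge1$. By
Lemma~\ref{lem:room},
\[
  \E^*(E_f-wr_f)_+=\E^*e^{-wr_f}\le\frac{2d}{v-1}\le\frac{4d}v.
\]
Chebyshev's and Markov's inequalities now show that, with probability at least
$0.8$, the increase is at least
\[
  2d-\sqrt{20d}-\frac{80d^2}v\ge2d-5\eta.
\]
Since $w\ge v-1\ge v-\eta$, we get $\Prob^*(G)\ge0.8$. The last probability in
\eqref{eq:size-bias} is therefore at least $0.4$.
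\end{proof}

\subsection{Proof of Theorem~\ref{thm:precise}}

Combining a weak existence probability with concentration is a method used by
Frieze \cite{Frieze}. We need the following inequality of Boucheron, Lugosi, and
Massart \cite[Corollary~3]{BLM}. Let $Y$ be a function of independent variables
$X_1,\ldots,X_n$, and let $Y_i'$ be its value after $X_i$ is replaced by an
independent copy $X_i'$. If
\[
  \sum_{i=1}^n\E\bigl[(Y-Y_i')_+^2\mid X_1,\ldots,X_n\bigr]\le\kappa
\]
almost surely, then
\begin{equation}
  \Prob(Y\ge\E Y+y)\le e^{-y^2/(4\kappa)}\qquad(y>0).
  \label{eq:blm}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Assume that $\ell=\log(n/d)$ exceeds a sufficiently large absolute constant. Then
$v_*/d$ is also large. Put $\eta=\eta(v_*)\le2d$ and $s=d^5/v_*^4$. Integrating
\eqref{eq:upper-tail} gives
\[
  \E(D-v_*)_+\le\frac{8d^2}{v_*}+3\log(2d)+6=O(\eta).
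\]

For the other direction, let $K$ be an integer such that either $K=1$, or
$\ell\ge d$ and $1\le K\le v_*$. We first prove
\begin{equation}
  \Prob(D<v_*-110\eta-7\log K)
  \le\left(1-\frac{e^{-16s}}{30}\right)^K+e^{-10d\ell}.
  \label{eq:lower-tail}
\end{equation}
Set
\[
  n^+=n(1+\eta/v_*),
  \qquad
  v=v_*-2d-100\eta-7\log K.
\]
Then $v\ge v_*/2\ge400d$, $\eta(v)\le\sqrt2\,\eta$, and $n/K\ge ev$. By
\eqref{eq:slope},
\[
  \log\Lambda_n(v)\ge(v_*-v)\left(1-\frac{4d}{v_*}\right)
  \ge2d+74\eta+5\log K.
\]
If $K>1$, then $v_*\le2d\ell\le2\ell^2$, so $\log(n/(Kv))\ge\ell/2\ge d/2$. In
this case \eqref{eq:S-bounds} gives $\Lambda_{n/K}(v)\ge K^{-5}\Lambda_n(v)$.
Since $\Lambda_n(v)$ increases with $n$, Proposition~\ref{prop:planted} applies
at intensity $n^+/K$ for every admissible $K$.

Cut $Q$ into $K$ equal slabs. After rescaling, the restrictions of $\Pi_{n^+}$ to
the slabs are independent copies of $\Pi_{n^+/K}$. Thus
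\[
  n^+\disp(\Pi_{n^+})\ge v_*-109\eta-7\log K
\]
except with probability at most $(1-e^{-16s}/30)^K$. Realize $\Pi_{n^+}$ as
$\{X_1,\ldots,X_N\}$, with $N$ an independent Poisson variable. If $N\ge n$, then
$\Delta_{n,d}\ge\disp(\Pi_{n^+})$, and replacing the factor $n^+$ by $n$ lowers
the last bound by at most $\eta$. The Poisson lower-tail bound,
$\eta^2\ge d^3/v_*$, and $v_*\le2d\ell$ give
\[
  \Prob(N<n)\le\exp\left(-\frac{n\eta^2}{4v_*^2}\right)
  \le\exp\left(-\frac{de^\ell}{32\ell^3}\right)\le e^{-10d\ell}.
\]
This proves \eqref{eq:lower-tail}.

\medskip
\noindent\textbf{Case $s\ge1$.}
Let $Y=\min\{D,v_*\}$. Since $16s\le d$, taking $K=1$ in \eqref{eq:lower-tail}
yields
\begin{equation}
  \Prob(Y\ge v_*-110\eta)\ge\frac{e^{-16s}}{60}\ge e^{-21s}.
  \label{eq:weak}
\end{equation}
Given $X_1,\ldots,X_n$, choose an empty box $A$ with $n|A|=Y$. If
$X_i'\notin A$, then $Y_i'\ge Y$. If $X_i'\in A$, move the face of $A$ that is
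nearest to $X_i'$ in relative terms until it passes through $X_i'$. The fraction
of the volume lost is distributed as half the minimum of $d$ independent uniform
variables. Its second moment is $1/(2(d+1)(d+2))$. Consequently,
\[
  \sum_{i=1}^n\E\bigl[(Y-Y_i')_+^2\mid X_1,\ldots,X_n\bigr]
  \le\frac{n|A|Y^2}{2d^2}\le\frac{v_*^3}{2d^2}.
\]
Comparing \eqref{eq:blm} with \eqref{eq:weak}, we obtain
\[
  \E(v_*-D)_+=v_*-\E Y\le110\eta+\sqrt{42sv_*^3/d^2}
  =110\eta+\sqrt{42d^3/v_*}\le117\eta.
\]

\medskip
\noindent\textbf{Case $s<1$.}
Here $\ell\ge d$. Otherwise $d$ would be large, and Lemma~\ref{lem:centering}
would give $v_*\le6d\log d\le d^{5/4}$, contrary to $s<1$. We may therefore use
\eqref{eq:lower-tail} for all $1\le K\le v_*$. With $c_0=e^{-16}/30$,
\[
  \E(v_*-110\eta-D)_+
  \le\sum_{K\ge1}\frac7K(1-c_0)^K
  +v_*(1-c_0)^{\lfloor v_*\rfloor}+v_*e^{-10d\ell}=O(1).
\]
In both cases $\E|D-v_*|=O(\eta)$, as asserted.

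\medskip
Finally, suppose that $\ell\to\infty$ and $\ell=o(d)$. Put $x=v_*/k$ and
$\lambda=\log(n/v_*)\sim\ell$. By \eqref{eq:S-bounds} and Stirling's formula, the
equation $\Lambda_n(v_*)=1$ becomes
\[
  x=\log(x\lambda)+1+O\left(\frac{\ell+\log d}d\right).
\]
Lemma~\ref{lem:centering} gives $x\sim\log\ell$, so
$x=\log\ell+\log\log\ell+1+o(1)$. Since $x=o(d)$ and $\eta=o(d)$,
\eqref{eq:high-dimensional} follows.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:inverse}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\eta(v_*)\le2d=o(v_*)$ and $\log d=o(v_*)$. Hence
Theorem~\ref{thm:precise} and Lemma~\ref{lem:centering} imply \eqref{eq:main}.
They also give the two-sided estimate for $n\ge C_0d$, where $C_0$ is a large
absolute integer. For $d\le n\le C_0d$, the claimed order is constant. In that
range, $1\ge\E\Delta_{n,d}\ge\E\Delta_{C_0d,d}$, and the last expectation is
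bounded below by a positive absolute constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inverse}]
Put $L=\log(1/\varepsilon)$ and $T=L+2d\log L$, and let $n\sim(1\pm\beta)n_0$.
Since $1\le T/d\le3L$ for small $\varepsilon$, we have $\ell\sim L$ uniformly in
$d$. Therefore $v_*\sim T$, and $\Delta_{n,d}/\varepsilon$ converges to
$1/(1\pm\beta)$ in $L^1$. All assertions follow from the monotonicity of
$\Delta_{n,d}$ in $n$.
\end{proof}

\section{The limit law in fixed dimension}
\label{sec:gumbel}

In this section $d$ is fixed, and implied constants may depend on $d$ and $x$. We
use the size-bias approach to Poisson approximation; see \cite{BHJ}.

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
Dominated convergence in \eqref{eq:S} gives $S(t)\sim e^tt^{d-1}/(d-1)!$ as
$t\to\infty$. Since $v_*\sim\log n$, it follows that
\begin{equation}
  v_*=\log n+3(d-1)\log\log n-\log((d-1)!)+o(1).
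  \label{eq:fixed-centering}
\end{equation}
Put $v=v_*+x$ and $\Pi=\Pi_n$. It suffices to prove that
\begin{equation}
  \Prob(n\disp(\Pi)<v)\longrightarrow\exp(-e^{-x})
  \label{eq:poisson-gumbel}
\end{equation}
along real $n\to\infty$. Indeed, with probability tending to one, the sample of
size $n$ lies between Poisson samples of intensities $n\pm n^{2/3}$. This change
of intensity alters both $v_*$ and the normalized threshold by $o(1)$.

Call a box $B\subseteq Q$ \emph{large} if $n|B|\ge v$. Call it \emph{pinned} if it
is empty and the relative interior of each face contains a point. Let $N(\Pi)$ be
the number of large pinned boxes. Define
\begin{equation}
  \mathrm d\nu(B)=e^{-n|B|}(n|B|)^{2d}\dd\mu(B)
  \label{eq:nu}
\end{equation}
on the large boxes. Let $\Pi^B$ be obtained from $\Pi$ by deleting the points in
$B$ and adding an independent uniform point on each face of $B$.

Almost surely, each pinned box corresponds to exactly one $2d$-tuple of distinct
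points. The product of the areas of its faces is
$|B|^{2d}/\prod_j(b_j-a_j)^2$. The multivariate Mecke formula
\cite[Theorem~4.4]{LP} therefore gives
\begin{equation}
  j\,\Prob(N(\Pi)=j)=\int\Prob(N(\Pi^B)=j)\dd\nu(B)\qquad(j\ge1).
  \label{eq:mecke}
\end{equation}
By \eqref{eq:slope}, $\Lambda_n(v_*+y)\to e^{-y}$ locally uniformly, and
$\Lambda_n(v_*+y)\le e^{-y/2}$ for $0\le y<n-v_*$. Thus Lemma~\ref{lem:mass}
shows that the total mass of $\nu$ is
\[
  \E N(\Pi)=\int_v^n\Lambda_n(w)\dd w\longrightarrow e^{-x}.
\]
The boxes with $n|B|>v+\log v$ have $\nu$-mass $o(1)$.

We will use Lemma~\ref{lem:mass} in the following form. Let
$\mathcal S=\mathcal S(n,v)$. For a box $A_0\subseteq Q$ with $n|A_0|=v$, let
$\mathcal N(A_0)$ be the family of its subboxes in $\mathcal S$. This family has
mass at least $v^{-2d}/(2d)!$. Each face of a box $B'\in\mathcal N(A_0)$ differs
from the corresponding face of $A_0$ by at most $2/v$ times the normal side of
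$B'$. For any measurable $\mathcal E\subseteq\mathcal S$ and any random point
set, Markov's inequality gives
\begin{equation}
  \Prob\bigl(\mathcal N(A_0)\subseteq\mathcal E\text{ for some empty }A_0\bigr)
  \le(2d)!\,v^{2d}\int_{\mathcal E}\Prob(B'\text{ is empty})\dd\mu(B').
  \label{eq:certificate}
\end{equation}
Note also that $v^{2d}e^{-v}\mu(\mathcal S)=O(1)$ by \eqref{eq:shell}.

\medskip
\noindent\textbf{Boxes touching the boundary.}
Suppose that a large empty box has a face on the boundary of $Q$. Shrink it
homothetically about a point of that face to a box $A_0$ with $n|A_0|=v$. Every
box in $\mathcal N(A_0)$ has $r_f\le2/v$ for some $f$. By Lemma~\ref{lem:room},
such boxes form a fraction $o(1)$ of $\mathcal S$. Hence \eqref{eq:certificate}
shows that this event has probability $o(1)$. A maximal empty box that does not
touch the boundary is pinned, so
\begin{equation}
  \Prob(n\disp(\Pi)<v)=\Prob(N(\Pi)=0)+o(1).
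  \label{eq:reduction}
\end{equation}

\medskip
\noindent\textbf{Boxes meeting a planted box.}
Fix $B$ with $v\le n|B|\le v+\log v$, and put $\delta=v^{-1/2}$. We have
$N(\Pi^B)=N(\Pi)+1$ unless the closure of $B$ meets the closure of a large box
$A$ which is pinned for $\Pi$, or is pinned for $\Pi^B$ and differs from $B$.

First suppose that $A\ne B$ is pinned for $\Pi^B$ and
$|A\cap B|\ge(1-\delta)|B|$. A pinned box cannot be properly contained in an
empty box, so $A$ crosses a face of $B$. The added point on that face is not in
$A$. One of its other $d-1$ coordinates must then lie within relative distance
$\delta$ of an endpoint of the corresponding side of $B$. This has probability
$O(\delta)$.

In the remaining cases, shrink $A$ homothetically about a common point of the two
closures to a box $A_0$ with $n|A_0|=v$. Let $\sigma$ and $\sigma'$ be the lengths
of the first sides of $B$ and $B'$. Every $B'\in\mathcal N(A_0)$ is \emph{close}
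to $B$, by which we mean that these two sides are at distance at most $\sigma'$.
Put $R=|B'\cap B|/|B|$. For the process $\Pi^B$, we also have $R<1-\delta$.

Apply \eqref{eq:certificate} to $\Pi$ with the close boxes, and to $\Pi^B$ with
the close boxes satisfying $R<1-\delta$. The boxes with $R>1/v$ have mass
$v^{O(1)}$ by Lemma~\ref{lem:overlap}. In either application, each of them is
empty with probability at most
\[
  \exp\bigl(1-v+(1-\delta)(v+\log v)\bigr)\le ev\,e^{-\sqrt v}.
\]
Their contribution is $o(1)$.

A box with $R\le1/v$ is empty with probability $O(e^{-v})$. These boxes
contribute at most a constant times the fraction of $\mathcal S$ that is close to
$B$. Given $\sigma'$, the left endpoint of the first side of $B'$ is uniform on
$[0,1-\sigma']$, and closeness confines it to an interval of length
$\sigma+3\sigma'$. By Lemma~\ref{lem:room}, the fraction is therefore
$O(\sigma+1/\log n)$. The same lemma shows that the $\nu$-integral of $\sigma$
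over the boxes $B$ under consideration is $o(1)$. Altogether,
\[
  \int\Prob\bigl(N(\Pi^B)\ne N(\Pi)+1\bigr)\dd\nu(B)\longrightarrow0.
\]

Equation~\eqref{eq:mecke} now gives
\[
  j\,\Prob(N(\Pi)=j)=e^{-x}\Prob(N(\Pi)=j-1)+o(1)\qquad(j\ge1).
\]
Since $\E N(\Pi)$ is bounded, the laws of $N(\Pi)$ are tight, and every
subsequential limit is Poisson with mean $e^{-x}$. Together with
\eqref{eq:reduction}, this proves \eqref{eq:poisson-gumbel}. The theorem follows
from \eqref{eq:fixed-centering} and the continuity of the limiting distribution.
\end{proof}

\end{document}
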